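\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\ZZ}{{\sf Z}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm A}}
\newcommand{\M}{{\rm M}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\Ga}{\varGamma}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

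\begin{document}

\title{Hall factorizations and Cayley numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square-free integers $n$ are determined for which every graph of order $n$ with a solvable vertex-transitive group of automorphisms is a Cayley graph. The same arithmetic condition is then shown to characterize the square-free Cayley numbers, apart from multiples of certain degrees of simple groups. It follows that the number of Cayley numbers up to $x$ is asymptotic to $2e^{-\gamma}x/\log\log\log x$.
\end{abstract}

\maketitle

\section{Introduction}

A finite graph $\Ga$ is a {\it Cayley graph} if $X=\Aut\Ga$ has a subgroup $R$ which is regular on the vertices. In terms of factorizations, this says that $X$ is vertex-transitive and
\[X=X_\alpha R,\ \mbox{where $X_\alpha\cap R=1$ and $\alpha$ is a vertex.}\]
If $R$ can be chosen cyclic, then $\Ga$ is a {\it circulant}.

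\begin{definition}
A positive integer $n$ is called a {\it Cayley number} if every vertex-transitive graph of order $n$ is a Cayley graph.
\end{definition}

Every prime is a Cayley number by Sylow's theorem, and the Petersen graph shows that $10$ is not. A vertex-transitive graph is a Cayley graph if and only if its connected components are. Hence every divisor of a Cayley number is a Cayley number.

In 1983, Maru\v si\v c \cite{Mar83} asked for the determination of the Cayley numbers. Those which are not square-free are $12$ and the squares and cubes of primes \cite{Mar85,MP94,MP96}. The square-free case is known for products of two primes, see \cite{MP96}, and of three primes \cite{MiP,GP,Seress,HIP,IP}, and Li and Seress \cite{LS} dealt with vertex-primitive graphs. Much less is known when $n$ has more prime factors. Dobson proved that a graph of order $n$ with a solvable vertex-transitive group is a Cayley graph if $\gcd(n,\varphi(n))=1$ \cite{Dob00}, and extended this to a case where $\gcd(n,\varphi(n))$ is a prime \cite{Dob08}. Answering a question of McKay and Praeger, Dobson and Spiga \cite{DS} constructed Cayley numbers with arbitrarily many prime factors. As far as we know, even the order of magnitude of the number of Cayley numbers up to $x$ has remained open.

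In this paper, we solve the square-free case of Maru\v si\v c's problem for solvable groups, and we count the Cayley numbers asymptotically. Both results rest on the following condition.

\begin{hypothesis}\label{hypo}
The integer $n$ is square-free, and
\begin{itemize}
\item[(i)] there are no prime divisors $p,q$ of $n$ with $p^2\mid q-1$;
\item[(ii)] there are no prime divisors $p,q,r$ of $n$ with $p\mid q-1$ and $q\mid r-1$.
\end{itemize}
\end{hypothesis}

Our first theorem says that solvable groups give no other obstruction, however many prime factors $n$ has.

\begin{theorem}\label{thm:solvable}
For a square-free integer $n$, the following are equivalent:
\begin{itemize}
\item[\rm(1)] every graph of order $n$ with a solvable vertex-transitive group of automorphisms is a Cayley graph;
\item[\rm(2)] $n$ satisfies Hypothesis~$\ref{hypo}$.
\end{itemize}
\end{theorem}

Next we allow arbitrary groups. A transitive action of a nonabelian simple group $T$ of degree $m$ is called {\it standard} if it is equivalent, up to an automorphism of $T$, to an action in Table~\ref{tab}. An integer $m>1$ is called {\it exceptional} if it is the degree of a non-standard transitive action of some nonabelian simple group.

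\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|ccl|}
\hline
$T$ & $m$ & Remark\\ \hline
$\Alt_m$ & $m$ & natural action, $m\ge5$, $m\ne6$\\
$\PSL(d,q)$ & $(q^d-1)/(q-1)$ & action on $1$-subspaces, $\gcd(d,q-1)=1$\\
$\PSL(2,11)$, $\M_{11}$ & $11$ & \\
$\M_{23}$ & $23$ & \\ \hline
\end{tabular}
\medskip
\caption{Standard actions}\label{tab}
\end{table}

\begin{theorem}\label{thm:general}
Let $n$ be a square-free integer with no exceptional divisor. Then $n$ is a Cayley number if and only if $n$ satisfies Hypothesis~$\ref{hypo}$.
\end{theorem}

This covers almost all Cayley numbers, and allows us to count them. Write $\log_kx$ for the $k$-fold iterated logarithm, and $\gamma$ for Euler's constant.

\begin{theorem}\label{thm:count}
The number of Cayley numbers $n\le x$ is
\[\left(2e^{-\gamma}+O\Bigl(\frac{\log_4x}{\log_3x}\Bigr)\right)\frac{x}{\log_3x}.\]
Moreover, only $O\bigl(x/(\log_2x)^{1/5}\bigr)$ integers $n\le x$ satisfy Hypothesis~$\ref{hypo}$ and have an exceptional divisor.
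\end{theorem}

Every group of order $n$ is cyclic if and only if $\gcd(n,\varphi(n))=1$, and such an integer is called a {\it cyclic number}. Erd\H os \cite{Erdos} proved that there are $(e^{-\gamma}+o(1))x/\log_3x$ cyclic numbers up to $x$. This gives the following consequence.

\begin{corollary}\label{cor:cyclic}
For almost all cyclic numbers $n$, every vertex-transitive graph of order $n$ is a circulant. Asymptotically, one half of the Cayley numbers are cyclic numbers.
\end{corollary}

We remark that these results do not give the complete list of Cayley numbers. What is left of Maru\v si\v c's problem concerns the integers in the last sentence of Theorem~\ref{thm:count}.

\begin{problem}
Decide which integers satisfying Hypothesis~\ref{hypo} and having an exceptional divisor are Cayley numbers.
\end{problem}

Hall factorizations also appear in the work of Di, Guo and Li \cite{DGL} on skew-morphisms. They analyse a Hall factorization with a cyclic factor by passing it to subnormal subgroups and quotients. In the solvable case the cyclic factor becomes normal modulo a core, and the simple sections come from the list of groups with a regular cyclic subgroup \cite{LP}. Here no cyclic factor is given, and we build one. Table~\ref{tab} consists of the simple groups of \cite[Hypothesis~1.2]{DGL}, without the condition that $m$ or $d$ be prime. The main new step is Lemma~\ref{lem:active}, which exchanges a Sylow subgroup for a group of prime order inside $\Aut\Ga$. The plan of reducing to a solvable transitive subgroup is that of Dobson and Spiga \cite{DS}, and the final count follows the method of Erd\H os \cite{Erdos}.

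\section{Hall factorizations and regular subgroups}

This section is devoted to the proof of Theorem~\ref{thm:solvable}.

All groups are finite and act on the right. For a set $\pi$ of primes, $n_\pi$ is the $\pi$-part of $n$. We begin with a lemma in which the action need not be faithful.

\begin{lemma}\label{lem:hall}
Let $G$ be a solvable group acting transitively on a set of size $n$.
\begin{itemize}
\item[\rm(1)] A Hall $\pi$-subgroup $D$ of $G$ has an orbit of length $n_\pi$. If $D\lhd G$, then all its orbits have this length.
\item[\rm(2)] If $n>1$ is square-free and no proper subgroup of $G$ is transitive, then $G=N{:}Q$, where $N$ is a non-trivial Sylow subgroup.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Hall's theorems, there is a point $\alpha$ such that $D$ contains a Hall $\pi$-subgroup of $G_\alpha$. Then $|D:D_\alpha|=n_\pi$. The orbits of a normal subgroup all have the same length.

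(2) Let $K$ be the kernel of the action, and let $M/K$ be a minimal normal subgroup of $G/K$. It is a $p$-group for some prime $p$. Let $N$ be a Sylow $p$-subgroup of $M$. Then $M=KN$, and the Frattini argument gives $G=K\,{\bf N}_G(N)$. Thus ${\bf N}_G(N)$ is transitive, and so $N\lhd G$. Since $N$ acts non-trivially and $n$ is square-free, $N$ has $n/p$ orbits. By (1), a Hall $p'$-subgroup $Q$ is transitive on these orbits. So $NQ$ is transitive, and $G=N{:}Q$.
\end{proof}

Following Wielandt \cite{Wie}, a group $X\le\Sym(\Omega)$ is {\it $2$-closed} if it contains every permutation $g$ of $\Omega$ such that
\[(\alpha^g,\beta^g)\in(\alpha,\beta)^X\ \mbox{for all $\alpha,\beta\in\Omega$}.\]
The automorphism group of a graph or digraph is $2$-closed. Until the end of Proposition~\ref{prop:regular}, we fix a $2$-closed group $X\le\Sym(\Omega)$ whose degree $n$ satisfies Hypothesis~\ref{hypo}.

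Let $G\le X$ be transitive, and let $A$ be an abelian normal subgroup of $G$. Denote by $\calB$ the set of $A$-orbits, and by $t$ their common length. The group $A^B$ induced on $B\in\calB$ is regular and cyclic of order $t$. Put
\[\widehat A=\prod_{B\in\calB}A^B\le\Sym(\Omega),\]
and call $A$ {\it full} if $A=X\cap\widehat A$. In any case, $X\cap\widehat A$ is an abelian group normalized by $G$. It has the same orbits as $A$, its order has the same prime divisors as $|A|$, and it is full.

For a prime $q\mid t$, let $A(q)$ be the Sylow $q$-subgroup of $A$. Each point stabilizer $A(q)_\alpha$ has index $q$ in $A(q)$. Call two points $\alpha,\beta$ {\it $q$-equivalent} if $A(q)_\alpha=A(q)_\beta$. The resulting {\it $q$-classes} are unions of $A$-orbits, and $G$ permutes them transitively. The next lemma is a standard device, see for instance \cite{Dob95}.

\begin{lemma}\label{lem:local}
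Suppose that $A$ is full. Let $E$ be a $q$-class, and let $a_E$ be a permutation which fixes $\Omega\setminus E$ pointwise and generates the group induced by $A(q)$ on $E$. Then $a_E$ has order $q$ and lies in $A$, and $\gen{a_E}^g=\gen{a_{E^g}}$ for all $g\in G$.
\end{lemma}

\begin{proof}
Only the claim $a_E\in A$ needs proof. Let $\alpha\in E$ and $\beta\notin E$. Then $A(q)_\beta$ moves $\alpha$, so it is transitive on the $q$ points of $\alpha^{A(q)}$. Hence some element of $A$ agrees with $a_E$ on $\alpha$ and $\beta$. The same is clear for two points inside $E$, or two points outside $E$. Thus $a_E\in X\cap\widehat A=A$.
\end{proof}

The orbits of $A$ on pairs are controlled by cyclic quotients of $A$.

\begin{lemma}\label{lem:pairs}
Let $\alpha\in B$ and $\beta\in B'$, where $B,B'\in\calB$, and let $W=A/A_\alpha A_\beta$.
\begin{itemize}
\item[\rm(1)] The group $\Aut(W)$ is abelian, and its Sylow $p$-subgroup has exponent dividing $p$ for each prime $p\mid n$.
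\item[\rm(2)] An element of $G$ which fixes $B$, or fixes $B'$, or maps $B$ to $B'$, normalizes $A_\alpha A_\beta$ and so acts on $W$.
\item[\rm(3)] Suppose that $u\in G$ fixes a point of $B$, that $v\in G$ fixes a point of $B'$, and that both centralize $W$. Then $(\alpha^u,\beta^v)\in(\alpha,\beta)^A$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $W$ is cyclic of order dividing $t$, so (1) follows from Hypothesis~\ref{hypo}\,(i).

The Sylow $q$-subgroup of $A_\alpha A_\beta$ is $A(q)_\alpha=A(q)_\beta$ if $\alpha$ and $\beta$ are $q$-equivalent, and is $A(q)$ otherwise. Since $A(q)_\alpha$ depends only on $B$, and $A(q)_\beta$ only on $B'$, we obtain (2).

For (3), let $u$ fix $\omega\in B$, and write $\alpha=\omega^a$ with $a\in A$. Then $\alpha^u=\alpha^{a^{-1}a^u}$, and $a^{-1}a^u\in A_\alpha A_\beta$. So $\alpha^u=\alpha^c$ for some $c\in A_\beta$. Similarly $\beta^v=\beta^{c'}$ for some $c'\in A_\alpha$. As $A$ is abelian, $cc'$ maps $(\alpha,\beta)$ to $(\alpha^u,\beta^v)$.
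\end{proof}

We now introduce the Hall factorizations on which the induction is run.

\begin{definition}
A factorization $G=A{:}(Z\times H)$ is {\it admissible}, with {\it remainder} $H$, if
\begin{itemize}
\item[(a)] $G$ is a solvable transitive subgroup of $X$, and every prime divisor of $|G|$ divides $n$;
\item[(b)] $|A|$, $|Z|$ and $|H|$ are pairwise coprime;
\item[(c)] $A$ is abelian, and $Z$ is cyclic of square-free order.
\end{itemize}
\end{definition}

Replacing $A$ by $X\cap\widehat A$, we may always make $A$ full without changing $Z$ or $H$.

A prime $p\mid n$ is called {\it active} if $p\mid q-1$ for some prime $q\mid n$. The next two lemmas remove a prime $p$ from the remainder. It is moved into $Z$ if it is active, and into $A$ if it is not.

\begin{lemma}\label{lem:passive}
Let $G=A{:}(Z\times H)$ be admissible with $A$ full, and let $H=N{:}Q$, where $N\ne1$ is a Sylow $p$-subgroup. If $p$ is not active, then there is an admissible factorization with remainder $Q$.
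\end{lemma}

\begin{proof}
Let $A_0={\bf C}_A(N)$, which is normalized by $Z\times H$. Let $q$ be a prime divisor of $t$, and let $E$ be a $q$-class. Since $p\nmid q-1$, the setwise stabilizer $N_E$ centralizes $a_E$. So the distinct $N$-conjugates of $a_E$ have disjoint supports. Their product lies in $A_0$ and acts on $E$ as $a_E$. It follows that $A_0$ has the same orbits as $A$, and so
\[G_0=A_0{:}(Z\times H)=(A_0\times N){:}(Z\times Q)\]
is transitive. The normal $p$-subgroup $N$ of $G_0$ has orbits of length $p$, and is therefore abelian. Thus the second factorization of $G_0$ is admissible.
\end{proof}

\begin{lemma}\label{lem:active}
The conclusion of Lemma~$\ref{lem:passive}$ also holds if $p$ is active.
\end{lemma}

\begin{proof}
Let $Y=Z\times Q$ and $D=Z\times H=N{:}Y$. The Hall subgroup $D$ is transitive on $\calB$, and has an orbit of length $n/t=|\calB|$ on $\Omega$ by Lemma~\ref{lem:hall}. This orbit meets each $B\in\calB$ in exactly one point. Hence
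\begin{equation}\label{eq:fix}
\mbox{the setwise stabilizer $D_B$ fixes a point of $B$.}
\end{equation}
The normal Hall subgroup $AN$ has orbits of length $tp$, so $|N:N_B|=p$ for all $B\in\calB$.

{\bf (1).} We first construct a permutation $\rho$ which is to replace $N$.

Let $V=\Hom(N,\GF(p))$, the dual space of $N/\Phi(N)$. The group $D$ acts on $V$ by $\lambda^g(y^g)=\lambda(y)$, and $N$ acts trivially. Since $p$ is active, Hypothesis~\ref{hypo}\,(ii) gives $\gcd(n,p-1)=1$. So $|D/N|$ is coprime to $p(p-1)$, and therefore
\begin{equation}\label{eq:tri}
\begin{array}{c}
\mbox{if $g\in D$ has a triangular matrix on a $g$-invariant subspace of $V$,}\\
\mbox{then $g$ acts trivially on that subspace.}
\end{array}
\end{equation}

Fix $B_0\in\calB$, and choose $\lambda\in V$ with kernel $N_{B_0}$. The group $D_{B_0}$ normalizes $N_{B_0}$, so it leaves $\gen\lambda$ invariant, and it fixes $\lambda$ by \eqref{eq:tri}. Thus we may define
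\[\lambda_B=\lambda^g,\ \mbox{where $B=B_0^g$ and $g\in D$}.\]
The kernel of $\lambda_B$ is $N_B$, and $\lambda_B$ depends only on the $N$-orbit of $B$. By \eqref{eq:tri}, $N_B=N_{B'}$ implies $\lambda_B=\lambda_{B'}$.

The stabilizer $Y_\lambda$ is a $p'$-group which centralizes $N/\ker\lambda$. By coprime action, there exists $w\in{\bf C}_N(Y_\lambda)$ with $\lambda(w)=1$. For $B\in\calB$, write $\lambda_B=\lambda^g$ with $g\in Y$, and put $w_B=w^g$. Then $w_B$ depends only on $\lambda_B$, and
\[\lambda_B(w_B)=1,\qquad w_{B^g}=(w_B)^g\ \mbox{for all $g\in Y$}.\]
Define $\rho$ by
\[\alpha^\rho=\alpha^{w_B},\ \mbox{where $\alpha\in B\in\calB$}.\]
On each $AN$-orbit, $\rho$ agrees with a single element of $N$. So $\rho$ is a permutation of $p$-power order which normalizes $\widehat A$. It commutes with $Y$, and it has the same orbits on $\calB$ as $N$.

{\bf (2).} Next we show that $\rho\in X$.

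Let $\alpha\in B$ and $\beta\in B'$. If $\lambda_B=\lambda_{B'}$, then $\rho$ agrees with $w_B$ on both points. So assume that $\lambda_B\ne\lambda_{B'}$. Then $N_B\ne N_{B'}$, and $N=N_BN_{B'}$. Choose $h\in D$ with $B^h=B'$, and let $W=A/A_\alpha A_\beta$. By Lemma~\ref{lem:pairs}, conjugation gives a homomorphism
\[\tau:\gen{N,h}\longrightarrow\Aut(W)\]
with abelian image, and $\tau(N)$ is elementary abelian. The element $w_{B'}$ is $N$-conjugate to $(w_B)^h$, so $\tau(w_{B'})=\tau(w_B)$.

Let $U$ be the subspace of $V$ consisting of the elements which vanish on $N\cap\ker\tau$. Since $\tau(y^h)=\tau(y)$ for all $y\in N$, the element $h$ fixes $U$ pointwise. Suppose that $\lambda_{B'}=(\lambda_B)^h$ lies in $U+\gen{\lambda_B}$. Then $h$ leaves this subspace invariant and is triangular on it, so $\lambda_{B'}=\lambda_B$ by \eqref{eq:tri}, a contradiction. Hence $\lambda_{B'}\notin U+\gen{\lambda_B}$, and there exists $y\in N$ such that
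\[\lambda_{B'}(y)=1,\ \mbox{and $\mu(y)=\mu(w_B)$ for all $\mu\in U+\gen{\lambda_B}$}.\]
In particular $\lambda_B(y)=1$. Also $\tau(y)=\tau(w_B)$, because $\tau(N)$ is elementary abelian. Therefore
\[u=w_By^{-1}\in N_B\quad\mbox{and}\quad v=w_{B'}y^{-1}\in N_{B'}\]
both centralize $W$. By \eqref{eq:fix} and Lemma~\ref{lem:pairs}\,(3), there is $a\in A$ with $(\alpha^u,\beta^v)=(\alpha,\beta)^a$. Then $(\alpha^\rho,\beta^\rho)=(\alpha,\beta)^{ay}$. As $X$ is $2$-closed, $\rho\in X$.

It follows that $\rho$ normalizes $X\cap\widehat A=A$, and that
\[G_1=A{:}(\gen\rho\times Y)\]
is a solvable transitive subgroup of $X$.

{\bf (3).} Finally, we reduce the order of $\rho$ to $p$.

The normal Hall $p'$-subgroup $AY$ of $G_1$ has $p$ orbits, which $\rho$ permutes cyclically. Let $\Delta$ be one of them. Let $\delta$ be the permutation which acts as $\rho^{-p}$ on $\Delta$ and trivially on $\Omega\setminus\Delta$.

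We claim that $\delta\in X$. It suffices to consider pairs $\alpha\in B\subseteq\Delta$ and $\beta\in B'\subseteq\Omega\setminus\Delta$. Choose $h\in\gen\rho\times Y$ with $B^h=B'$. As $h$ moves $\Delta$, its $p$-part generates $\gen\rho$, and so $\rho\in\gen h$. Apply Lemma~\ref{lem:pairs} to $G_1$. By part (2), $\rho$ acts on $W=A/A_\alpha A_\beta$, and by part (1), $\rho^p$ centralizes $W$. Moreover, $\rho^p$ acts on $B$ as $(w_B)^p\in N_B$, so it fixes a point of $B$ by \eqref{eq:fix}. Part (3), with $u=\rho^{-p}$ and $v=1$, gives $(\alpha^\delta,\beta^\delta)\in(\alpha,\beta)^A$. This proves the claim.

The permutation $\delta$ commutes with $Y$ and fixes each member of $\calB$. It normalizes $\widehat A$, and hence $A$. Let $\rho_1=\delta\rho$. In $p$ successive applications of $\rho_1$ to a point, $\rho$ is applied $p$ times and $\rho^{-p}$ exactly once. So $\rho_1$ has order $p$. As $\rho_1$ and $\rho$ act in the same way on $\calB$, the factorization
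\[A{:}\bigl((Z\times\gen{\rho_1})\times Q\bigr)\]
is admissible, with remainder $Q$.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $X$ be a $2$-closed group whose degree $n$ satisfies Hypothesis~$\ref{hypo}$. If $X$ has a solvable transitive subgroup, then $X$ has a regular subgroup.
\end{proposition}

\begin{proof}
Let $\pi$ be the set of prime divisors of $n$. A Hall $\pi$-subgroup of a solvable transitive group is transitive by Lemma~\ref{lem:hall}, and it has an admissible factorization with $A=Z=1$. Choose an admissible factorization $G=A{:}(Z\times H)$ with $|H|$ as small as possible, and with $A$ full.

Suppose that $H\ne1$. Then $H$ is transitive on the set of orbits of the normal Hall subgroup $AZ$. The number of these orbits is the product of the prime divisors of $|H|$. By minimality, no proper subgroup of $H$ is transitive on them. So $H=N{:}Q$ as in Lemma~\ref{lem:hall}\,(2), and Lemma~\ref{lem:passive} or Lemma~\ref{lem:active} contradicts the choice of $H$.

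Thus $G=A{:}Z$ and $|Z|=n/t$. Let $q$ be a prime divisor of $t$, and let $E$ be a $q$-class. As $Z$ is cyclic of square-free order, $Z=Z_E\times Z_0$ for a subgroup $Z_0$, and $Z_0$ is regular on the set of $q$-classes. Put
\[b_q=\prod_{z\in Z_0}(a_E)^z\in A.\]
Then $\gen{b_q}$ has order $q$ and has the same orbits as $A(q)$. It is centralized by $Z_0$ and normalized by $Z_E$. Hence $\gen{b_q: q\mid t}{:}Z$ is a transitive group of order $n$, and so it is regular.
\end{proof}

We turn to the necessity of Hypothesis~\ref{hypo}. The orders in the next two examples are already known not to be Cayley numbers, see \cite{AP,MiP,HIP}. We include proofs, since we need the graphs to admit solvable transitive groups. The first graph is a metacirculant of Alspach and Parsons \cite{AP}.

\begin{example}\label{ex:pq}
Let $p,q$ be primes with $p^2\mid q-1$, and let $b$ have order $p^2$ modulo $q$. For $i\in\ZZ_p$, let $S_i=\pm b^i\gen{b^p}\subseteq\ZZ_q$. These $p$ sets are distinct. Let $\Ga$ be the graph on $\ZZ_p\times\ZZ_q$ with edges
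\[(i,k)\sim(i+1,k),\ \mbox{and}\ (i,k)\sim(i,k+s)\ \mbox{for $s\in S_i$}.\]
The automorphisms $\sigma:(i,k)\mapsto(i,k+1)$ and $(i,k)\mapsto(i+1,bk)$ generate a transitive metacyclic group.

Let $P$ be a Sylow $q$-subgroup of $\Aut\Ga$ containing $\sigma$. Since $pq<q^2$, the orbits of $P$ are the sets $\{i\}\times\ZZ_q$, and $P$ acts on each of them by translations. The edges between these sets then force $P=\gen\sigma$.

Suppose that $R\le\Aut\Ga$ is regular. Its Sylow $q$-subgroup is normal, so we may assume that $R=\gen\sigma{:}\gen g$ with $|g|=p$. Then $g$ has the form $(i,k)\mapsto(i',ck+e_i)$, where $c^p=1$ and $i'\ne i$. Thus $c\in\gen{b^p}$, and $S_{i'}=cS_i=S_i$, a contradiction. So $\Ga$ is not a Cayley graph. \qed
\end{example}

\begin{example}\label{ex:pqr}
Let $p,q,r$ be primes with $p\mid q-1$ and $q\mid r-1$, so that $q\ge3$ and $r\ge7$. Let $a$ have order $p$ modulo $q$, and let $b$ have order $q$ modulo $r$. Let $\Ga$ be the graph on $\ZZ_p\times\ZZ_q\times\ZZ_r$ with three types of edges:
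\begin{itemize}
\item[(I)] $(i,j,k)\sim(i,j,k+b^j)$;
\item[(II)] $(i,j,k)\sim(i,j+1,k)$;
\item[(III)] $(i,j,k)\sim(i+1,aj,k')$ for all $k'\in\ZZ_r$.
\end{itemize}
The maps which send $(i,j,k)$ to
\[(i,j,k+c_i),\qquad (i,j+a^i,b^{a^i}k),\qquad (i+1,j,k),\]
where the $c_i\in\ZZ_r$ are arbitrary, are automorphisms. They generate a solvable transitive group $\ZZ_r^p{:}(\ZZ_q{:}\ZZ_p)$.

Call the sets $\{(i,j)\}\times\ZZ_r$ {\it fibres}, and the sets $\{i\}\times\ZZ_q\times\ZZ_r$ {\it layers}. If $\alpha,\beta$ lie in the same fibre, then at most $4$ neighbours of $\alpha$ are not neighbours of $\beta$. Suppose that they lie in different fibres. The edges of type (III) join the fibres into disjoint $p$-cycles, or into disjoint pairs if $p=2$. Since $p\ne4$, some fibre is completely joined to $\alpha$ but not to $\beta$, and it contains at most two neighbours of $\beta$. So at least $r-2\ge5$ neighbours of $\alpha$ are not neighbours of $\beta$. Hence $\Aut\Ga$ permutes the fibres. It therefore preserves each type of edge, and permutes the layers.

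Consider an automorphism of odd order which fixes each layer. It rotates the $q$-cycle of fibres in layer $i$, say by $j\mapsto j+d_i$. By (II), its action on the third coordinate does not depend on $j$. By (I), this action is $k\mapsto\pm b^{d_i}k+e_i$, and the sign is $+$ as the order is odd. Together with (III), this shows that the automorphism has the form
\begin{equation}\label{eq:form}
(i,j,k)\mapsto(i,j+d_i,b^{d_i}k+e_i),\ \mbox{where $d_{i+1}=ad_i$}.
\end{equation}

Suppose that $R\le\Aut\Ga$ is regular. As $|R|=pqr$ with $p<q<r$, there is a subgroup $\gen f{:}\gen g\le R$ with $|f|=r$ and $|g|=q$. Both $f$ and $g$ fix each layer, so they have the form \eqref{eq:form}, and they fix no vertex. Hence all $d_i=0$ and all $e_i\ne0$ for $f$, while all $d_i\ne0$ for $g$. Since $g$ normalizes $\gen f$, its multiplier $b^{d_i}$ does not depend on $i$. Thus $d_0=d_1=ad_0$, which is impossible. So $\Ga$ is not a Cayley graph. \qed
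\end{example}

\begin{proof}[\bf Proof of Theorem~\ref{thm:solvable}]
If (2) holds, then (1) follows from Proposition~\ref{prop:regular} with $X=\Aut\Ga$. If (2) fails, then $n$ is a multiple of the order of a graph in Example~\ref{ex:pq} or Example~\ref{ex:pqr}. Let $G$ be the solvable transitive group given there, and take $k$ disjoint copies of the graph so as to have $n$ vertices. The result admits the solvable transitive group $G\times\ZZ_k$, and is not a Cayley graph.
\end{proof}

\section{Simple sections and Cayley numbers}

In this section, we prove Theorems~\ref{thm:general} and \ref{thm:count} and Corollary~\ref{cor:cyclic}. We first show that simple sections with only standard actions can be avoided.

\begin{lemma}\label{lem:simple}
Every nonabelian simple group $T$ has a subgroup $S$ with $1<S<T$ such that
\begin{itemize}
\item[\rm(i)] the conjugacy class of $S$ in $T$ is invariant under $\Aut(T)$, and
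\item[\rm(ii)] $S$ is transitive in every standard action of $T$ of square-free degree.
\end{itemize}
\end{lemma}

\begin{proof}
If $T$ has no standard action of square-free degree, take a non-trivial Sylow subgroup. So let $T$ have such an action, of degree $m$.

The only isomorphisms between groups in Table~\ref{tab} are $\Alt_5\cong\PSL(2,4)$ and $\Alt_8\cong\PSL(4,2)$. In the first case the two actions are equivalent, and in the second the degree $8$ is not square-free. So the action is unique up to $\Aut(T)$, and it suffices to find a proper subgroup which satisfies (i) and is transitive in this one action.

If $m$ is prime, take a Sylow $m$-subgroup. If $T=\Alt_m$ with $m$ composite, take the stabilizer of a non-trivial partition into parts of equal size. Here (i) holds because $\Aut(T)=\Sym(m)$ and $T$ is transitive on the partitions of a given shape. Otherwise $T=\PSL(d,q)=\PGL(d,q)$, and we take a Singer subgroup. The Singer subgroups are regular on the $1$-subspaces and form one conjugacy class, which is preserved by the field and graph automorphisms.
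\end{proof}

\begin{proposition}\label{prop:reduce}
If $n$ is square-free and has no exceptional divisor, then every transitive group of degree $n$ has a solvable transitive subgroup.
\end{proposition}

\begin{proof}
Let $G$ be a minimal transitive subgroup, and suppose that $G$ is not solvable. Let $K$ be its solvable radical, and let $\Sigma$ be the set of $K$-orbits. Then $\ov G=G/K$ is transitive on $\Sigma$, and no proper subgroup of $\ov G$ is. Let
\[M=T_1\times\dots\times T_k\]
be a minimal normal subgroup of $\ov G$, where each $T_i$ is isomorphic to a nonabelian simple group $T$. Since $T_i$ is subnormal in $\ov G$, the lengths of its orbits on $\Sigma$ divide $n$. Thus $T_i$ has a standard action on each of its non-trivial orbits.

Let $S_i<T_i$ correspond to the subgroup of $T$ given by Lemma~\ref{lem:simple}, and put $S=S_1\times\dots\times S_k$. By (ii), each $S_i$ has the same orbits on $\Sigma$ as $T_i$, so $S$ has the same orbits as $M$. By (i), every $\ov G$-conjugate of $S$ is an $M$-conjugate, so $\ov G=M\,{\bf N}_{\ov G}(S)$. Hence ${\bf N}_{\ov G}(S)$ is transitive on $\Sigma$, and $S\lhd\ov G$. This is impossible, as $1<S_1<T_1$.
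\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:reduce}, every vertex-transitive graph of order $n$ has a solvable vertex-transitive group of automorphisms. Now apply Theorem~\ref{thm:solvable}.
\end{proof}

To see that odd exceptional divisors are rare, we use two consequences of the classification of finite simple groups.
\begin{itemize}
\item (Cameron, Neumann and Teague \cite{CNT}.) The number of $m\le y$ for which there is a primitive group of degree $m$ other than $\Alt_m$ and $\Sym(m)$ is $2\pi(y)+O(y^{1/2})$, where $\pi(y)$ is the number of primes up to $y$.
\item (See \cite{Gur}.) If a nonabelian simple group other than $\Alt_m$ is transitive of prime degree $m$, then $m=11$, $m=23$, or $m=(q^d-1)/(q-1)$ for a prime power $q$ and some $d\ge2$.
\end{itemize}

\begin{lemma}\label{lem:thin}
There is a set $\calF$ of integers greater than $1$, with $O(y^{1/2})$ members up to $y$, such that every odd exceptional integer has a divisor in $\calF$.
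\end{lemma}

\begin{proof}
Let $\calF$ consist of $5$ and of all odd $m$ for which there is a primitive nonabelian simple group of degree $m$ other than $\Alt_m$.

The degrees counted in \cite{CNT} include $p$ and $p+1$ for every prime $p\ge5$. So only $O(y^{1/2})$ of those up to $y$ are odd and composite. A prime member of $\calF$ other than $11$ and $23$ has the form $(q^d-1)/(q-1)$, where either $d\ge3$, or $d=2$ and $q$ is a power of $2$. There are $O(y^{1/2})$ such numbers up to $y$. This gives the bound.

Now let $m=|T:T_\alpha|$ be the odd degree of a non-standard action, and let $M$ be a maximal subgroup of $T$ containing $T_\alpha$. Then $c=|T:M|$ divides $m$. Either $c\in\calF$, or $T=\Alt_c$ and $M=\Alt_{c-1}$ with $c\ge7$. In the latter case $T_\alpha\ne M$, as the action is not standard. So $T_\alpha$ lies in a maximal subgroup $M_1$ of the simple group $M$. The index $|M:M_1|$ divides $m$, so it is odd and differs from $c-1$. Hence it lies in $\calF$.
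\end{proof}

For the rest of the paper, $x$ is large, $L=\log_2x=\log\log x$, and $p,q,r$ denote primes. We need three standard estimates, see \cite{HR,MV}. By partial summation, the Brun--Titchmarsh inequality and the Siegel--Walfisz theorem give, respectively,
\begin{align}
\sum_{q\le x,\ k\mid q-1}\frac1q&\ll\frac{L}{\varphi(k)}\quad\mbox{uniformly for $k\ge2$},\label{eq:BT}\\
\sum_{q\le x,\ k\mid q-1}\frac1q&\ge\frac{L}{2\varphi(k)}\quad\mbox{for $2\le k\le L$}.\label{eq:SW}
\end{align}
By Brun's sieve, uniformly for all sets $\mathcal P$ of primes not exceeding $x$,
\begin{equation}\label{eq:brun}
\#\{n\le x: \mbox{$n$ has no prime divisor in $\mathcal P$}\}\ll x\exp\Bigl(-\sum_{q\in\mathcal P}\frac1q\Bigr).
\end{equation}

The next lemma shows that Hypothesis~\ref{hypo} is essentially a condition on the least prime divisor. Put
\[z_1=L^{1/2}/\log L\quad\mbox{and}\quad z_2=L^{1/2}\log L.\]

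\begin{lemma}\label{lem:sieve}
The following statements hold.
\begin{itemize}
\item[\rm(1)] All but $O(x/L)$ of the integers $n\le x$ with a prime divisor at most $z_1$ have prime divisors $p,q$ with $p^2\mid q-1$.
\item[\rm(2)] All but $O(x/(\log L)^2)$ of the integers $n\le x$ with no prime divisor at most $z_2$ satisfy Hypothesis~$\ref{hypo}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $p\le z_1$. By \eqref{eq:SW} and \eqref{eq:brun}, the number of $n\le x$ with no prime divisor $q\equiv1\pmod{p^2}$ is
\[\ll x\exp\bigl(-L/(2p^2)\bigr)\le x\exp\bigl(-\tfrac12(\log L)^2\bigr).\]
The sum of these bounds over $p\le z_1$ is $O(x/L)$.

(2) Among the integers in question, at most $\sum_{p>z_2}x/p^2\ll x/z_2$ are not square-free. By \eqref{eq:BT}, the number violating Hypothesis~\ref{hypo}\,(i) is at most
\[\sum_{p>z_2}\ \sum_{q\le x,\ p^2\mid q-1}\frac{x}{pq}\ll xL\sum_{p>z_2}\frac1{p^3}\ll\frac{xL}{z_2^2}.\]
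The number violating Hypothesis~\ref{hypo}\,(ii) is at most
\[\sum_{p>z_2}\ \sum_{q:\,p\mid q-1}\ \sum_{r\le x,\ q\mid r-1}\frac{x}{pqr}
\ll xL\sum_{p>z_2}\frac1p\sum_{q:\,p\mid q-1}\frac1{q^2}
\ll xL\sum_{p>z_2}\frac1{p^3}\ll\frac{xL}{z_2^2}.\]
Since $L/z_2^2=(\log L)^{-2}$, the result follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:count}]
We prove the second assertion first. Let $n\le x$ satisfy Hypothesis~\ref{hypo} and have an exceptional divisor. By Lemma~\ref{lem:sieve}\,(1), after discarding $O(x/L)$ integers we may assume that all prime divisors of $n$ exceed $z_1$. Then $n$ is odd, and by Lemma~\ref{lem:thin} it has a divisor $f\in\calF$, necessarily with $f>z_1$. The number of such $n$ is at most
\[\sum_{f\in\calF,\ f>z_1}\frac xf\ll\frac{x}{z_1^{1/2}}\ll\frac{x}{L^{1/5}},\]
as required.

Let $C(x)$ be the number of Cayley numbers up to $x$, and let $\Phi(x,z)$ be the number of $n\le x$ with no prime divisor at most $z$. By Example~\ref{ex:pq}, no Cayley number has prime divisors $p,q$ with $p^2\mid q-1$. So Lemma~\ref{lem:sieve}\,(1) gives
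\[C(x)\le\Phi(x,z_1)+O(x/L).\]
On the other hand, Lemma~\ref{lem:sieve}\,(2), the previous paragraph and Theorem~\ref{thm:general} give
\[C(x)\ge\Phi(x,z_2)-O\bigl(x/(\log L)^2\bigr).\]
Finally, $\log z_i=\frac12\log L+O(\log\log L)$ for $i=1,2$. By inclusion--exclusion and Mertens' theorem,
\[\Phi(x,z_i)=x\prod_{p\le z_i}\Bigl(1-\frac1p\Bigr)+O(2^{z_i})
=\left(2e^{-\gamma}+O\Bigl(\frac{\log\log L}{\log L}\Bigr)\right)\frac{x}{\log L}.\]
As $\log L=\log_3x$, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:cyclic}]
A cyclic number is square-free and has no active prime divisor, so it satisfies Hypothesis~\ref{hypo}. By Theorems~\ref{thm:general} and \ref{thm:count}, all but $O(x/L^{1/5})$ of the cyclic numbers $n\le x$ are Cayley numbers, and a Cayley graph of such an order is a circulant. Both assertions now follow by comparing Theorem~\ref{thm:count} with the theorem of Erd\H os quoted in the Introduction.
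\end{proof}

\end{document}
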